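\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\lp}{\ell_{\rm p}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\Rh}{R_{\rm H}}
\newcommand{\rh}{r_{\rm H}}
\newcommand{\dd}{{\rm d}}
\newcommand{\D}{{\cal D}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\title{\bf Optimal coherent quantum black holes\\ with exact classical exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Coherent states of gravitons for black holes have so far been built with an ultraviolet
regulator chosen by hand, and they reproduce the classical exterior only up to quantum hair.
We dispense with the regulator and find, among all quantum states, the one with the fewest
gravitons whose mean field is exactly classical outside a core.
It is unique, and we obtain it explicitly for the Schwarzschild, Reissner-Nordstr\"om and Kerr
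geometries, the last for any spin. Normalisability therefore does not imply hair.
For Schwarzschild we also solve the problem exactly under the constraint that there be no
inner horizon. Finally, we derive two sharp area laws for any spherical black hole without
inner horizon. A single mode of horizon-size wavelength holds at least $(\pi/8)\,S_{\rm BH}$
gravitons, and the relative entropy of the coherent state inside the horizon is at least
$(\pi/3)\,S_{\rm BH}$.
\end{abstract}

\section{Introduction and motivation}

Once a trapped surface has formed, general relativity predicts an incomplete
spacetime~\cite{HE}. The quantum theory might soften this outcome simply by containing no
state that has the singular classical field as its mean value.
In the corpuscular picture~\cite{DG}, a black hole of mass $M$ is a condensate of
$N\sim M^2/\mpl^2$ gravitons with wavelength of order
$\Rh=2GM$.\footnote{We set $c=1$, $G=\lp/\mpl$ and $\hbar=\lp\mpl$. Euler's constant is
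$\gamma$. Wavelength means $1/k$.}
The same scaling appears when static fields are described by coherent
states~\cite{Mueck,CGGL,Bose}.

Casadio~\cite{Casadio} applied this description to the function $V$ in the metric
\begin{equation}
\dd s^2=-(1+2V)\,\dd t^2+\frac{\dd r^2}{1+2V}+r^2\,\dd\Omega^2\ .
\label{metric}
\end{equation}
For the Schwarzschild value $V_{\rm N}=-GM/r$, the graviton number diverges in the
ultraviolet (UV). Discarding the modes with $k>1/R_{\rm s}$ gives
$V=(2/\pi)\,V_{\rm N}\,{\rm Si}(r/R_{\rm s})$, a geometry with an integrable singularity and
no inner horizon. Its exterior is only approximately Schwarzschild. The difference was
interpreted as quantum hair, and it shifts the horizon radius and the temperature.
The sharp cut-off was later replaced by a Gaussian~\cite{FGC}, and both were used for
charged black holes~\cite{CGO22,ASG}. Rotation has been treated by inserting spherical
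profiles in a rotating metric~\cite{CGO23} and by coherent states for slow
rotation~\cite{FRC}. Recent work on ringdown and effective actions still relies on these
regulators~\cite{TCC,CGR}.

Since the regulator is an input in all of these works, they do not tell which features
follow from the mere existence of the state. Nor do they tell how many gravitons a black
hole requires. In Ref.~\cite{Casadio}, even the wavelength of order $\Rh$ is obtained only
after relating the UV cut-off to the infrared (IR) one.

Here we work in the same model, but replace the regulator with a variational problem.
We require the mean field to be \emph{exactly} classical outside a core of radius $R$, and
minimise the graviton number over all states, coherent or not, pure or mixed.
For a Schwarzschild black hole without inner horizon, the answer is
\begin{equation}
\langle\hat N\rangle\ \ge\ \frac{4M^2}{\mpl^2}
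\left[\ln\frac{2R_\infty}{R}-\gamma+\Xi\right]+o(1)\ ,
\label{main}
\end{equation}
where $R_\infty\to\infty$ is the IR scale of Ref.~\cite{Casadio}. The term $\Xi$ vanishes
for $R\le 2\Rh/\pi$ and is otherwise given by elliptic integrals. The bound is sharp.
We also find the optimal states with charge and with rotation, and obtain the corpuscular
scaling laws as inequalities that contain no cut-off.

Classical interiors with an integrable singularity and an exact Schwarzschild exterior are
known~\cite{Ovalle}, and we do not claim that idea. Our tools come from potential theory.
The equilibrium measures of one interval, two intervals and a ball are
classical~\cite{Landkof,ST}. Constrained equilibrium problems, and the representation of
their solutions as superpositions of equilibrium measures, go back to
Refs.~\cite{Rakh,BR}. Fractional operators on ellipsoids were studied in
Refs.~\cite{AJS,Frank}, and the entropy formula we use is due to Longo and
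Morsella~\cite{LM}. To our knowledge, the optimal black hole states and the bounds below
are new.

In the next section we derive a criterion for optimality. Section~\ref{S:schw} applies it to
the Schwarzschild black hole and discusses its geometry and thermodynamics. Charge and
rotation are included in Section~\ref{S:kerr}, and Section~\ref{S:conc} contains our final
remarks.

\section{Graviton number of static configurations}
\label{S:gen}

As in Ref.~\cite{Casadio}, the potential is represented by $\hat V=\sqrt G\,\hat\Phi$, where
$\hat\Phi$ is a canonical massless scalar on flat space. We do not restrict it to spherical
modes. At a fixed time,
\begin{equation}
\hat V(\bx)=\int_\bk\frac{\lp}{\sqrt{2k}}
\left(\hat a_\bk+\hat a^\dagger_{-\bk}\right)e^{i\bk\cdot\bx}\ ,
\qquad
\hat N=\int_\bk\hat a^\dagger_\bk\hat a_\bk\ ,
\qquad
\int_\bk\equiv\int\frac{\dd^3k}{(2\pi)^3}\ .
\end{equation}
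Take any state, with $\alpha_\bk=\langle\hat a_\bk\rangle$ and mean field
$V=\langle\hat V\rangle$. The Fourier transform $\tilde V$ determines
\begin{equation}
g_\bk\equiv\tfrac12\left(\alpha_\bk+\alpha^*_{-\bk}\right)
=\sqrt{\frac k2}\,\frac{\tilde V(\bk)}{\lp}\ .
\label{g}
\end{equation}
The map $\alpha\mapsto g$ is a real orthogonal projection, so that
${\rm Re}\int_\bk g^*\alpha=\int_\bk|g|^2$. It follows that
\begin{equation}
\langle\hat N\rangle=N[V]+\int_\bk
\left\langle(\hat a_\bk-g_\bk)^\dagger(\hat a_\bk-g_\bk)\right\rangle\ \ge\ N[V]\ ,
\label{any}
\end{equation}
with equality only in the coherent state $|g\rangle$. Here $N[V]=(V,V)$ and
\begin{equation}
(U,V)=\frac1{2\lp^2}\int_\bk k\,\tilde U^*\tilde V
=\frac1{2\lp^2}\int\dd^3x\;U\,\D V\ ,
\qquad \D=\sqrt{-\triangle}\ .
\end{equation}
The problem is thus reduced to minimising $N[V]$. It is convenient to write
$\tilde V=-4\pi GM\,W(\bk)/k^2$, so that $W=1$ for $V_{\rm N}$ and
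\begin{equation}
N[V]=\frac{4M^2}{\mpl^2}\int\frac{\dd\Omega_\bk}{4\pi}\int\frac{\dd k}{k}\,|W|^2\ .
\label{NW}
\end{equation}

A $1/r$ tail makes this integral diverge in the IR. Following Ref.~\cite{Casadio}, we count
only the modes with $k>1/R_\infty$ and evaluate the mean field for $R_\infty\to\infty$.
The symbol $o(1)$ refers to this limit at fixed $V$. (A version with no IR cut-off is given
in Section~\ref{S:states}.) We call $V$ \emph{admissible} if $\tilde V$ is locally
integrable and $N[V]$ is finite for every finite $R_\infty$.

Let the core $C$ be an open ball or spheroid centred at the origin. Suppose $V$ and $V_*$
are admissible and coincide outside $C$, and that $k^2\tilde V_*$ is bounded near $k=0$.
The difference $\chi=V-V_*$ has compact support, so $\tilde\chi$ is smooth and $\chi$ lies
in the Sobolev space $H^{1/2}\subset L^3$. Both $N[\chi]$ and $(V_*,\chi)$ then converge
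without IR cut-off and are continuous in the $H^{1/2}$ norm. By contracting $\chi$ slightly
and mollifying, we can approximate it in this norm by smooth functions supported in $C$.
Hence, if $\D V_*=-\sigma$ inside $C$ with $\sigma$ bounded,
\begin{equation}
N[V]=N[V_*]+N[V-V_*]-\frac1{\lp^2}\int_C\dd^3x\;\sigma\,(V-V_*)+o(1)\ .
\label{crit}
\end{equation}
This identity gives two criteria.
\begin{itemize}
\item[(a)] If $\sigma=0$, then $V_*$ is the unique minimiser among all potentials with the
same exterior.
\item[(b)] If $V_*\le-1/2$ in $C$, $\sigma\ge0$, and $\sigma=0$ wherever $V_*<-1/2$, then
$V_*$ is the unique minimiser among those that also obey $V\le-1/2$ in $C$.
\end{itemize}
In case (b), $V-V_*\le0$ wherever $\sigma>0$, so the integral term in Eq.~\eqref{crit} can
only increase $N$. Neither criterion assumes any symmetry of $V$.

For a spherical potential we write $V=-\mu(r)/r$, where $\mu/G$ is the Misner-Sharp mass,
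and extend $\mu$ to an odd function of $r$. Then $\D V=-(\D_1\mu)/r$, with
$\D_1=\sqrt{-\partial_r^2}$. If $\mu$ is the boundary value of ${\rm Re}\,F$, where
$F(\zeta)$ is analytic in the upper half-plane and has bounded real part, then
\begin{equation}
\D_1\mu={\rm Im}\,F'(r+i0)=\frac1\pi\,{\rm P}\!\!\int\frac{\mu'(s)\,\dd s}{r-s}\ ,
\qquad
N[V]=\frac{2\pi}{\lp^2}\int_0^\infty\mu\,\D_1\mu\;\dd r\ .
\label{rad}
\end{equation}
Moreover $GM\,W=\int_0^\infty\mu'\cos(kr)\,\dd r$. When $\mu=GM$ outside the core, we can
use $\int_{1/R_\infty}^\infty\cos(kx)\,\dd k/k=\ln(R_\infty/|x|)-\gamma+o(1)$ in
Eq.~\eqref{NW} and obtain
\begin{equation}
N[V]=\frac4{\lp^2}\left[G^2M^2(\ln R_\infty-\gamma)+I\right]+o(1)\ ,
\quad
I=-\frac14\iint\ln|x-y|\,\mu'(x)\,\mu'(y)\,\dd x\,\dd y\ .
\label{log}
\end{equation}
The graviton number is therefore the logarithmic energy of the mass distribution.

\section{Optimal Schwarzschild black holes}
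\label{S:schw}

\subsection{States without hair}
\label{S:states}

The hair found with the two usual regulators has a simple origin. If $W$ decays at least
exponentially, $\mu'$ is real analytic and cannot vanish on an interval. Finiteness of $N$
requires much less, and we can demand
\begin{equation}
V=V_{\rm N}\quad{\rm for}\quad r>R\ ,\qquad {\rm with}\quad 0<R<\Rh\ .
\label{ext}
\end{equation}

The function $F=(2GM/\pi)\arcsin(\zeta/R)$ has real part $GM$ for $r>R$ and a real
derivative for $|r|<R$. By Eq.~\eqref{rad}, it meets criterion (a). It corresponds to
\begin{equation}
V_*=-\frac{2GM}{\pi r}\arcsin\frac rR\quad{\rm for}\ r\le R\ ,
\qquad W=J_0(kR)\ .
\label{arc}
\end{equation}
For $|x|\le R$ one has~\cite{ST}
\begin{equation}
-\int_{-R}^R\frac{\ln|x-y|\;\dd y}{\pi\sqrt{R^2-y^2}}=\ln\frac2R\ ,
\label{eq}
\end{equation}
so that $I=G^2M^2\ln(2/R)$. Eqs.~\eqref{any}, \eqref{crit} and \eqref{log} now show that
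\emph{every state with an admissible mean field obeying Eq.~\eqref{ext} satisfies}
\begin{equation}
\langle\hat N\rangle\ \ge\ \frac{4M^2}{\mpl^2}\left[\ln\frac{2R_\infty}{R}-\gamma\right]
+N[V-V_*]+o(1)\ .
\label{Ns}
\end{equation}
\emph{The minimum is attained only by the coherent state with $W=J_0(kR)$.}
Since $|\langle0|g\rangle|^2=e^{-N}$, this is also the coherent state closest to the vacuum.

The IR cut-off is not essential. Let us impose $V=V_{\rm N}$ only for $R<r<L$ and count all
modes. Averaging over rotations preserves this condition and cannot increase $N$, so we may
take $V$ spherical. By Eq.~\eqref{rad}, $N$ equals $2\pi/\lp^2$ times the Dirichlet integral
of the harmonic extension of $\mu$ over the first quadrant.

The map $\zeta=R\,{\rm sn}(u_1+iu_2)$, with modulus $R/L$ and quarter periods $K$ and $K'$,
takes the rectangle $0<u_1<K$, $0<u_2<K'$ conformally onto that quadrant. The side $u_1=0$
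goes to the imaginary axis, where $\mu=0$. The side $u_1=K$ goes to $[R,L]$, where
$\mu=GM$. The Cauchy-Schwarz inequality on each segment of constant $u_2$ gives
\begin{equation}
\langle\hat N\rangle\ \ge\ 2\pi\,\frac{M^2}{\mpl^2}\,\frac{K'}{K}\ ,
\end{equation}
with equality only for the coherent state with $\mu=GM\,u_1/K$. This state is a normalised
vector in Fock space whose mean field is exactly Schwarzschild in the whole shell.
For $L\gg R$, the bound approaches $4(M/\mpl)^2\ln(4L/R)$ and the interior tends to
Eq.~\eqref{arc}.

\subsection{Geometry}
\label{S:geo}

The effective source of the metric~\eqref{metric} has
\begin{equation}
\rho=-p_r=\frac{\mu'}{4\pi Gr^2}\ ,\qquad p_t=-\frac{\mu''}{8\pi Gr}\ .
\end{equation}
For the state~\eqref{arc}, $\rho=M/(2\pi^2r^2\sqrt{R^2-r^2})$ is positive in the core and
$V_*$ is smooth at $r=0$. The centre is thus an integrable singularity of the same kind as
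in Ref.~\cite{Casadio}. In the core, $-2V_*$ increases from $2\Rh/\pi R$ to $\Rh/R$.
The optimal state therefore has no inner horizon precisely when
\begin{equation}
R\le R_{\rm c}\equiv\frac2\pi\,\Rh\ .
\end{equation}

For $R_{\rm c}<R<\Rh$, the absence of an inner horizon is a genuine constraint. It means
that $1+2V<0$ for $0<r<\Rh$. We impose the closed condition $V\le-1/2$, that is
$\mu\ge r/2$ in the core, and show afterwards that nothing is lost by doing so.

We set $R=1$ during the calculation. For $0\le s<1$, define
\begin{equation}
\Theta_s(r)=\frac2\pi\arcsin\sqrt{\frac{r^2-s^2}{1-s^2}}\quad{\rm for}\ s\le r\le1\ ,
\end{equation}
with $\Theta_s=0$ for $0\le r<s$ and $\Theta_s=1$ for $r>1$. The associated analytic
function has $F'=(2i\zeta/\pi)\,[(\zeta^2-s^2)(\zeta^2-1)]^{-1/2}$. Hence
\begin{equation}
\D_1\Theta_s=-\frac{2r}{\pi\sqrt{(s^2-r^2)(1-r^2)}}\quad{\rm for}\ 0<r<s\ ,
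\qquad
\D_1\Theta_s=0\quad{\rm for}\ s<r<1\ .
\label{DT}
\end{equation}
Let $K(s)$ and $E(s)$ be the complete elliptic integrals of modulus $s$, and put
\begin{equation}
\omega(s)=-\frac12\frac{\dd E}{\dd s}=\frac{K-E}{2s}
=\frac s2\int_0^{\pi/2}\frac{\sin^2\phi\;\dd\phi}{\sqrt{1-s^2\sin^2\phi}}\ .
\label{om}
\end{equation}
Our candidate is
\begin{equation}
\mu_q(r)=\frac12\min(r,1)+\int_q^1\omega(s)\,\Theta_s(r)\,\dd s\ ,\qquad 0\le q<1\ .
\label{muq}
\end{equation}
It equals $r/2$ for $r\le q$ and exceeds $r/2$ for $q<r\le1$. Its derivative is
non-negative and $O((1-r)^{-1/2})$, so $I$ is finite. Outside the core $\mu_q=E(q)/2$.
Restoring $R$, this fixes $q$ by
\begin{equation}
E(q)=\frac{\Rh}{R}\ .
\label{Eq}
\end{equation}
Since $E$ decreases from $\pi/2$ to $1$, there is exactly one solution for each
$R_{\rm c}\le R<\Rh$.

To check criterion (b), we insert the last form of Eq.~\eqref{om}, integrate over $s$, and
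then integrate by parts in $\phi$. With $c=\sqrt{1-r^2}$, this yields
\begin{equation}
\int_r^1\frac{\omega(s)\,\dd s}{\sqrt{s^2-r^2}}
=\frac12\int_0^{\pi/2}\sin\phi\,\arctan(c\tan\phi)\,\dd\phi
=\frac c2\int_0^1\frac{\dd t}{1-r^2t^2}
=\frac c{2r}\,{\rm artanh}\,r\ .
\label{id}
\end{equation}
By Eq.~\eqref{rad}, the first term of Eq.~\eqref{muq} contributes
$\pi^{-1}{\rm artanh}\,r$ to $\D_1\mu_q$ in the core. Eqs.~\eqref{DT} and \eqref{id} then
give
\begin{equation}
\sigma=\frac{\D_1\mu_q}{r}
=\frac{2}{\pi\sqrt{1-r^2}}\int_r^{\max(r,q)}\frac{\omega(s)\,\dd s}{\sqrt{s^2-r^2}}\ .
\end{equation}
This function is bounded and non-negative, and it vanishes for $r>q$. Hence $\mu_q$ is the
unique constrained minimiser. At $q=0$ we have $\sigma=0$, so $\mu_0$ is the
profile~\eqref{arc}.

We next compute its energy. Let $U_q(x)=-\frac12\int\ln|x-y|\,\Theta_q'(y)\,\dd y$ and
$q'=\sqrt{1-q^2}$. Eq.~\eqref{eq}, applied in the variable $y^2$, gives $U_q=\ln(2/q')$ for
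$q\le x\le1$. Eq.~\eqref{DT} gives $U_q'=x/\sqrt{(q^2-x^2)(1-x^2)}$ for $0<x<q$.
We now use $\partial_q\mu_q=-\omega(q)\,\Theta_q$, integrate by parts, and note that
$\int_0^qx\,U_q'\,\dd x=K-E$. The result is
\begin{equation}
\frac{\dd I}{\dd q}=-2\,\omega(q)\int_0^1\mu_q'\,U_q\,\dd x
=-\frac{K-E}{2q}\left(E\ln\frac2{q'}-K+E\right)\ ,
\end{equation}
with $I(0)=(\pi/4)^2\ln2$. Using Eq.~\eqref{om} and $\dd K/\dd q=(E-q'^2K)/(q\,q'^2)$, one
verifies by differentiation that $I=(E^2/4)(\ln2+\Xi)$, where
\begin{equation}
\Xi=\frac32-\ln q'-\frac{K(q)}{E(q)}-\frac{q'^2K^2(q)}{2E^2(q)}\ .
\label{Xi}
\end{equation}
We conclude that \emph{every state with the exterior~\eqref{ext} and no inner horizon obeys
the bound~\eqref{main}, with $\Xi=0$ for $R\le R_{\rm c}$ and $\Xi$ given by
Eqs.~\eqref{Eq} and \eqref{Xi} for $R_{\rm c}<R<\Rh$.}

For $R\to\Rh$, $\Xi$ tends to $3/2-\ln4$. Just above $R_{\rm c}$,
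$\Xi\simeq q^6/96\simeq\frac23(R/R_{\rm c}-1)^3$. The optimal state thus undergoes a
third-order transition, analogous to that of Douglas and Kazakov~\cite{DK}.

The exact minimisers have an edge at $r=R$, where $p_t$ is not integrable. For
$R>R_{\rm c}$ they also contain a region $r<qR$ in which $1+2V=0$. Both features can be
removed at arbitrarily small relative cost. Take the minimiser $\mu_*$ and $\lambda<1$.
Convolve $\mu_*(r/\lambda)$ with a smooth, even, non-negative kernel $\kappa$ of unit
integral, non-increasing in $|r|$ and supported in $|r|\le\epsilon<(1-\lambda)R$.
The result is smooth and non-decreasing, and it equals $GM$ for $r\ge R$.

This convolution preserves inequalities between odd functions on $r>0$, because
$\kappa(r-s)\ge\kappa(r+s)$ for $r,s>0$. The result is therefore no smaller than the
smoothed version of $\min(r/2\lambda,GM)$. The latter is concave for $r>0$, vanishes at
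$r=0$, and reaches $GM$ by $r=\lambda\Rh+\epsilon<\Rh$. It consequently exceeds $r/2$ for all
$0<r<\Rh$. Finally, $|\tilde\kappa|\le1$, so $N$ grows by at most
$4(M/\mpl)^2\ln(1/\lambda)+o(1)$.

\emph{Eq.~\eqref{main} therefore gives the exact infimum also over smooth potentials with
$\rho\ge0$, an exactly Schwarzschild exterior, an integrable central singularity and a
strictly trapped interior.}

\subsection{Thermodynamics}
\label{S:thermo}

All the states obeying Eq.~\eqref{ext} have horizon radius $\rh=\Rh$ and temperature
$T=\hbar/4\pi\Rh$. With $S_{\rm BH}=\pi\rh^2/\lp^2$, the first law
$\dd M=T\,\dd S_{\rm BH}$ holds exactly. The corrections found in Ref.~\cite{Casadio} are
thus properties of the regulator.

The area law for the graviton number, by contrast, holds for every regulator. To see this,
we drop all assumptions on the exterior and keep only
\begin{equation}
V\le-\tfrac12\quad{\rm for}\quad r<\rh\ .
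\label{trap}
\end{equation}
Consider the potential $V_{\rm c}$ defined by $F=\frac12(\zeta-\sqrt{\zeta^2-\rh^2})$.
It equals $-1/2$ for $r<\rh$. By Eq.~\eqref{rad}, $\D V_{\rm c}$ vanishes for $r>\rh$ and
\begin{equation}
\D V_{\rm c}=-\frac1{2\sqrt{\rh^2-r^2}}\quad{\rm for}\ r<\rh\ ,
\qquad
\tilde V_{\rm c}=-\frac{\pi^2\,\rh\,J_1(k\rh)}{k^2}\ .
\end{equation}
An admissible $V$ is locally in $L^3$ and $\D V_{\rm c}\in L^{3/2}$, so Parseval's identity
applies. Eq.~\eqref{trap} then gives
\begin{equation}
(V_{\rm c},V)\ \ge\ \frac1{8\lp^2}\int_{r<\rh}\frac{\dd^3x}{\sqrt{\rh^2-r^2}}
=\frac{\pi^2\rh^2}{8\lp^2}=N[V_{\rm c}]\equiv N_{\rm c}\ ,
\end{equation}
where no IR cut-off is needed.

Let $g^{\rm c}$ be related to $V_{\rm c}$ by Eq.~\eqref{g}, and define the normalised mode
$\hat a_{\rm c}=N_{\rm c}^{-1/2}\int_\bk g^{\rm c}_\bk\,\hat a_\bk$. Then
${\rm Re}\langle\hat a_{\rm c}\rangle=(V_{\rm c},V)/\sqrt{N_{\rm c}}$ and
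$\langle\hat a_{\rm c}^\dagger\hat a_{\rm c}\rangle\ge|\langle\hat a_{\rm c}\rangle|^2$.
Hence, \emph{in every state with an admissible mean field obeying Eq.~\eqref{trap}, this
single mode has occupation}
\begin{equation}
\langle\hat a_{\rm c}^\dagger\hat a_{\rm c}\rangle\ \ge\ \frac\pi8\,S_{\rm BH}\ .
\label{cond}
\end{equation}
Its momentum distribution is $2J_1^2(k\rh)\,\dd k/k$, and its mean wavelength is
$8\rh/3\pi$. The constant is sharp even for exactly Schwarzschild exteriors, since it is
approached by the coherent states with $\mu=GM\min(r/R,1)$ for $R\to\Rh$. The macroscopically
occupied mode of the corpuscular picture~\cite{DG} therefore follows from trapping alone.

Ref.~\cite{Casadio} closes by asking whether an information entropy computed directly from
the coherent state also scales like the area. A configurational entropy was studied in
Ref.~\cite{CRGM}. Here we consider the relative entropy with respect to the vacuum, for
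observables in the ball $r<\rh$. For a coherent state with smooth mean field $V$ and
vanishing mean momentum, the formula of Longo and Morsella~\cite{LM} reads
\begin{equation}
S_{\rm rel}=\frac{\pi}{\lp^2\,\rh}\int_{r<\rh}\dd^3x
\left[\frac{\rh^2-r^2}{2}\,|\nabla V|^2+V^2\right]\ .
\label{LMf}
\end{equation}
Dropping the gradient term and using Eq.~\eqref{trap}, we obtain
\begin{equation}
S_{\rm rel}\ \ge\ \frac\pi3\,S_{\rm BH}\ .
\label{Srel}
\end{equation}
For spherical $V$, an integration by parts turns Eq.~\eqref{LMf} into
\begin{equation}
S_{\rm rel}=\frac{2\pi^2}{\lp^2\,\rh}\int_0^{\rh}(\rh^2-r^2)\,\mu'^2\,\dd r\ .
\end{equation}
Thus $S_{\rm rel}$ is proportional to the area when the shape of the core and $R/\Rh$ are
held fixed. Smoothed versions of $\mu=GM\min(r/R,1)$ with $R\to\Rh$ show that
Eq.~\eqref{Srel} is also sharp. We stress that $S_{\rm rel}$ measures how distinguishable the
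state is from the vacuum and is not a count of microstates.

\section{Optimal charged and rotating black holes}
\label{S:kerr}

\subsection{Reissner-Nordstr\"om states}

The exterior is now $\mu=GM-R_Q^2/2r$, where $R_Q^2=GQ^2$, and the classical horizons are at
$R_\pm=GM\pm\sqrt{G^2M^2-R_Q^2}$. Let $\eta$ be the real part of
$\zeta^{-1}(1+iR^{-1}\sqrt{\zeta^2-R^2})$. This function is regular at $\zeta=0$ and real for
$|r|<R$, while $\eta=1/r$ for $r>R$. Criterion (a) then shows that the unique optimal state
has
\begin{equation}
\mu_*=\frac{2GM}\pi\arcsin\frac rR-\frac{R_Q^2}{2r}\left(1-\sqrt{1-\frac{r^2}{R^2}}\right)
\quad{\rm for}\ r\le R\ .
\end{equation}
Outside the core, $\D_1\eta=R/(r^2\sqrt{r^2-R^2})$. Its integrals against $1$ and $1/r$ over
$r>R$ are $1/R$ and $\pi/4R^2$. Eq.~\eqref{rad} therefore yields the sharp bound
\begin{equation}
\langle\hat N\rangle\ \ge\ \frac{4M^2}{\mpl^2}
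\left[\ln\frac{2R_\infty}R-\gamma-2\xi+\frac{\xi^2}2\right]+o(1)\ ,
\qquad \xi=\frac{\pi Q^2}{4MR}\ .
\end{equation}

To locate the horizons, set $r=R\sin\phi$. Then $2\mu_*-r=R\,Y(\phi)$, with
\begin{equation}
Y=\frac{2\Rh}{\pi R}\,\phi-\frac{R_Q^2}{R^2}\tan\frac\phi2-\sin\phi\ .
\end{equation}
The derivative $Y'$ is a concave function of $\cos\phi$. If $Y'(0)\ge0$, it can only change
sign from positive to negative. Since $Y(0)=0$, the core is trapped everywhere if and only
if $Y'(0)\ge0$ and $Y(\pi/2)>0$, that is
\begin{equation}
R^2-\frac{2\Rh}{\pi}\,R+\frac{R_Q^2}2\le0
\qquad{\rm and}\qquad R_-<R<R_+\ .
\end{equation}
The first condition can be met only if $R_Q^2\le2\Rh^2/\pi^2$. In that case $R=\Rh/\pi$
satisfies both, because $\pi>3$. Hence \emph{the optimal state is a black hole without Cauchy
horizon for some core radius if and only if $Q^2\le(8/\pi^2)\,GM^2$}. The corresponding range
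for the Gaussian regulator is $Q^2<(2/\pi)\,GM^2$~\cite{ASG}.

If optimality is not required, every sub-extremal charge is allowed. One takes
$R_-<R<R_+$ and continues $V$ as a constant in the core. This potential is admissible, the
exterior is exact, and $V<-1/2$ for all $r<R_+$.

\subsection{Kerr states}

The metric~\eqref{metric} has the Kerr-Schild form
$g_{\mu\nu}=\eta_{\mu\nu}-2V\ell_\mu\ell_\nu$. So does the Kerr metric, with a fixed null
field $\ell_\mu$ and
\begin{equation}
V_{\rm K}=-\frac{GMr}{r^2+a^2\cos^2\theta}\ ,
\qquad
\varpi=\sqrt{r^2+a^2}\,\sin\theta\ ,\quad z=r\cos\theta\ ,
\end{equation}
where $\varpi$ and $z$ are cylindrical coordinates of the flat background and $r\ge0$.
We keep $\ell_\mu$ fixed and quantise $V$ as before.

The complex shift $\varpi^2+(|z|-ia)^2=(r-ia|\cos\theta|)^2$ gives
$V_{\rm K}=-GM\int_0^\infty J_0(p\varpi)\,e^{-p|z|}\cos(ap)\,\dd p$, so that
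\begin{equation}
W_{\rm K}=\cos(ak_\perp)\ .
\end{equation}
The classical Kerr potential is therefore not admissible either.

We take the core to be the spheroid $r<R$, with semi-axes $A=\sqrt{R^2+a^2}$ and $R$, and
define
\begin{equation}
h=\sqrt{A^2k_\perp^2+R^2k_z^2}\ ,\qquad v=\frac{Rk_z}{h}\ ,\qquad \Delta(v)=R^2+a^2v^2\ .
\end{equation}
Direct substitution shows that
\begin{equation}
\frac{k^2}{h^2}=\frac{\Delta}{A^2R^2}\ ,
\qquad
\overline X\equiv\int\frac{\dd\Omega_\bk}{4\pi}\,X(v)
=\frac{AR^2}2\int_{-1}^1\frac{X(v)\,\dd v}{\Delta^{3/2}}\ .
\label{av}
\end{equation}
Let $p_n$ be the orthogonal polynomials on $[-1,1]$ for the weight $\Delta^{-1/2}$. Their
zeros are real, so $f_n(v)=p_{2n}(v)/p_{2n}(iR/a)$ is a well-defined real and even
polynomial. We will show that the optimal state is given by
\begin{equation}
W_*=J_0(h)+2\sum_{n\ge1}(-1)^nf_n(v)\,J_{2n}(h)\ .
\label{WK}
\end{equation}

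We first prove convergence. Let $T_n$ be the Chebyshev polynomials. The difference between
$T_{2n}(v)/T_{2n}(iR/a)$ and $f_n$ vanishes at $v=\pm iR/a$. It is thus $\Delta$ times a
polynomial of degree at most $2n-2$, and is orthogonal to $f_n$ for the
average~\eqref{av}. It follows that
\begin{equation}
\overline{f_n^2}\le\frac1{T_{2n}^2(iR/a)}\le4\,\tau^{4n}\ ,\qquad \tau=\frac a{A+R}<1\ .
\label{geo}
\end{equation}
Expanding in Legendre polynomials then gives $\max_{[-1,1]}|f_n|=O(n\,\tau^{2n})$. The
series~\eqref{WK} converges uniformly, and also in the norm~\eqref{NW}, so $V_*$ is
admissible.

We next check the exterior. The Jacobi-Anger expansion gives
\begin{equation}
W_*-W_{\rm K}=2\sum_{n\ge1}(-1)^n\left[f_n(v)-T_{2n}(ak_\perp/h)\right]J_{2n}(h)\ .
\end{equation}
Since $(ak_\perp/h)^2=a^2(1-v^2)/A^2$ equals $1$ at $v=\pm iR/a$, each bracket is an even
polynomial in $v$ that vanishes there. We write it as $\Delta\,c_n(v)$, with $c_n$ even and of
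degree at most $2n-2$. By Eq.~\eqref{av}, the $n$-th term of $\tilde V_*-\tilde V_{\rm K}$ is
proportional to
\begin{equation}
\left[h^{2n-2}\,c_n(v)\right]\frac{J_{2n}(h)}{h^{2n}}\ .
\end{equation}
The first factor is a polynomial in $\bk$. The second is, up to a constant, the Fourier
transform of $(1-\varpi^2/A^2-z^2/R^2)_+^{2n-3/2}$. Each term is therefore supported in the
closed core in position space.

The brackets are uniformly bounded and $\sum_n|J_{2n}(h)|=O(1+h)$, while $k^{-2}$ is locally
integrable. The sum thus converges as a tempered distribution, and $V_*=V_{\rm K}$ for $r>R$.

We finally check criterion (a). For $|s|<1$ and $n\ge1$, the Weber-Schafheitlin
integrals~\cite{Watson} give
\begin{equation}
\int_0^\infty J_0(t)\sin(st)\,\dd t=0\ ,
\qquad
\int_0^\infty J_{2n}(t)\cos(st)\,\frac{\dd t}t=\frac{(-1)^n}{2n}\,T_{2n}(s)\ .
\end{equation}
Differentiating in $s$, the distribution $\int_0^\infty t\,J_{2n}(t)\cos(st)\,\dd t$ agrees on
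$|s|<1$ with a polynomial $P_n(s)$ of degree $2n-2$, and $P_0=0$. Let $\chi$ be smooth and
supported in $C$, where $|\bk\cdot\bx|<h$. The $n$-th term of $(V_*,\chi)$ is then
proportional to
\begin{equation}
\int\dd^3x\;\chi(\bx)\int\dd\Omega_\bk\;\frac{k^2}{h^2}\,f_n(v)\,
P_n\!\left(\frac{vz}R+\sqrt{1-v^2}\;\frac\varpi A\cos\varphi\right)\ ,
\end{equation}
where $\varphi$ is the azimuth of $\bk$ relative to $\bx$. Integrating $P_n$ over $\varphi$
leaves a polynomial in $v$ of degree at most $2n-2$. By Eq.~\eqref{av}, the remaining measure
is proportional to $\Delta^{-1/2}\dd v$, for which $f_n$ is orthogonal to all such
polynomials. Hence $\D V_*=0$ in $C$.

To evaluate $N$, we use $\int_0^\infty J_{2n}J_{2m}\,\dd t/t=\delta_{nm}/4n$ for $n\ge1$ and
$m\ge0$~\cite{Watson}. The $J_0$ term is that of Eq.~\eqref{Ns} with $R$ replaced by $h/k$,
and
\begin{equation}
\overline{\ln(h/k)}=\frac12\int_0^1\ln(A^2-a^2u^2)\,\dd u
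=\ln R-1+\frac Aa\,{\rm arsinh}\frac aR\ .
\end{equation}
We conclude that, \emph{for any $a>0$ and $R>0$, every state whose mean field is admissible
and exactly Kerr for $r>R$ satisfies}
\begin{equation}
\langle\hat N\rangle\ \ge\ \frac{4M^2}{\mpl^2}\left[\ln\frac{2R_\infty}R-\gamma+1
-\frac Aa\,{\rm arsinh}\frac aR+\sum_{n\ge1}\frac{\overline{f_n^2}}n\right]+o(1)\ ,
\label{NK}
\end{equation}
\emph{with equality only for the coherent state~\eqref{WK}.}

By Eq.~\eqref{geo}, the sum converges geometrically, and the Schwarzschild minimum is
recovered for $a\to0$. If $a\le GM$ and $R$ does not exceed the outer horizon radius, the
whole region outside the horizon is exactly Kerr, including the extremal case. Since $\D$ is
elliptic, $V_*$ is smooth in the core, in particular on the ring where $V_{\rm K}$ diverges.

\section{Conclusions and outlook}
\label{S:conc}

We have determined what the existence of a quantum state implies in the model of
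Ref.~\cite{Casadio}. It excludes a point-like source, because the minimum~\eqref{Ns} diverges
for $R\to0$. It does not imply any deviation from the classical geometry outside the core.
The integrable singularity and the absence of an inner horizon are compatible with an exactly
Schwarzschild exterior and with the Hawking temperature. A prediction of observable hair in
the mean geometry must therefore rest on further information about the collapsed matter.
The area laws~\eqref{cond} and \eqref{Srel}, on the other hand, need no such information.

These results have definite limits. They concern the mean field of a scalar representing one
metric function, and their numerical constants depend on the normalisation
$\hat V=\sqrt G\,\hat\Phi$. The minimum of $N$ is a bound on all states, and we have not shown
that a collapse selects it. Integrable singularities have difficulties of their
own~\cite{Arrechea}, which our states do not cure. In the rotating case $\ell_\mu$ remains
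singular on the central disc, so we make no claim about the interior curvature or the inner
horizon.

It would be interesting to solve the constrained problem of Section~\ref{S:geo} with charge,
and to find the Kerr-Newman analogue of Eq.~\eqref{WK}. A complete rotating interior will
presumably require a spin parameter that varies inside the core~\cite{CGO23}, and hence a
quantum state for more than one metric function.

\begin{thebibliography}{99}
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time}
(Cambridge University Press, 1973).
\bibitem{DG} G.~Dvali and C.~Gomez, Fortsch. Phys. {\bf 61} (2013) 742, arXiv:1112.3359.
\bibitem{Mueck} W.~M\"uck, ``On the number of soft quanta in classical field
configurations,'' arXiv:1306.6245.
\bibitem{CGGL} R.~Casadio, A.~Giugno, A.~Giusti and M.~Lenzi, Phys. Rev. D {\bf 96} (2017)
044010.
\bibitem{Bose} S.~Bose, A.~Mazumdar and M.~Toro\v{s}, ``Gravitons in a box,''
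arXiv:2104.12793.
\bibitem{Casadio} R.~Casadio, ``Geometry and thermodynamics of coherent quantum black
holes,'' Int. J. Mod. Phys. D {\bf 31} (2022) 2250128, arXiv:2103.00183.
\bibitem{FGC} W.~Feng, A.~Giusti and R.~Casadio, Eur. Phys. J. Plus {\bf 140} (2025) 145,
arXiv:2408.17091.
\bibitem{CGO22} R.~Casadio, A.~Giusti and J.~Ovalle, Phys. Rev. D {\bf 105} (2022) 124026,
arXiv:2203.03252.
\bibitem{ASG} T.~Antonelli, M.~Sebastianutti and A.~Giusti, ``Coherent electrically-charged
quantum black holes,'' arXiv:2506.02231.
\bibitem{CGO23} R.~Casadio, A.~Giusti and J.~Ovalle, JHEP {\bf 05} (2023) 118,
arXiv:2303.02713.
\bibitem{FRC} W.~Feng, R.~da~Rocha and R.~Casadio, ``Quantum hair and entropy for slowly
rotating quantum black holes,'' arXiv:2401.14540.
\bibitem{TCC} K.~Topaloglou, E.~Cuoco and R.~Casadio, ``Quantum black hole ringdown,''
arXiv:2609.14160.
\bibitem{CGR} R.~Casadio, A.~Giusti and R.~da~Rocha, ``Scalar-tensor reconstruction of
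coherent quantum black holes,'' arXiv:2611.10616.
\bibitem{Ovalle} J.~Ovalle, ``Schwarzschild black hole revisited: Before the complete
collapse,'' arXiv:2405.06731.
\bibitem{Landkof} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}
(Springer, 1972).
\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}
(Springer, 1997).
\bibitem{Rakh} E.~A.~Rakhmanov, Sb. Math. {\bf 187} (1996) 1213.
\bibitem{BR} V.~S.~Buyarov and E.~A.~Rakhmanov, Sb. Math. {\bf 190} (1999) 791.
\bibitem{AJS} N.~Abatangelo, S.~Jarohs and A.~Salda\~na, ``Fractional Laplacians on
ellipsoids,'' arXiv:2005.09514.
\bibitem{Frank} R.~L.~Frank, J.~Mateu, M.~G.~Mora, L.~Rondi, L.~Scardia and J.~Verdera,
``Explicit minimisers for anisotropic Riesz energies,'' arXiv:2504.11644.
\bibitem{LM} R.~Longo and G.~Morsella, ``The massless modular Hamiltonian,''
arXiv:2012.00565.
\bibitem{DK} M.~R.~Douglas and V.~A.~Kazakov, Phys. Lett. B {\bf 319} (1993) 219.
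\bibitem{CRGM} R.~Casadio, R.~da~Rocha, A.~Giusti and P.~Meert, ``Thermodynamic and
configurational entropy of quantum Schwarzschild geometries,'' arXiv:2310.07505.
\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.
(Cambridge University Press, 1944), Chapter~XIII.
\bibitem{Arrechea} J.~Arrechea, S.~Liberati, H.~Neshat and V.~Vellucci, ``Physical and
theoretical challenges to integrable singularities,'' arXiv:2504.17863.
\end{thebibliography}
\end{document}
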